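\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\One}[1]{\mathbf{1}\{#1\}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\off}{\mathrm{off}}
\newcommand{\tD}{t^{\dagger}}
\newcommand{\DG}{\texttt{DAGGER}}
\newcommand{\SB}{\texttt{SABRE}}

\title{\SB: sharper thresholds and an exact criterion\\ for FDR control on DAGs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study false discovery rate (FDR) control on a directed acyclic graph (DAG) of $N$ hypotheses, in which a node may be rejected only together with its parents. Our algorithm, \SB, rejects everything that the \DG{} algorithm of Ramdas, Chen, Wainwright and Jordan rejects, on every DAG and every input. It controls the FDR in all the dependence settings of their main theorem. Even in a single top-down pass, its thresholds can be larger by a factor of order $\sqrt N$, and it may be stopped at a data-dependent depth. We then show that an explicit system of linear inequalities is necessary and sufficient for a generalized step-up procedure to control the FDR at all levels under positive dependence. This yields unimprovable thresholds on every DAG, by a finite computation. On a large class of forests we prove more: the offline version of \SB{} attains FDR exactly $\alpha$, and is admissible among all monotone procedures whose rejections rest only on the rejected $p$-values.
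\end{abstract}

\section{Introduction}

When hypotheses are arranged in a DAG, one usually wants a set of discoveries that contains the parents of each of its members. \citet{yekutieli} gave a procedure of this kind for trees under independence. \citet{lynchguo} treated trees under dependence, and \citet{lynch14} gave non-sequential procedures for DAGs. The \DG{} algorithm of \citet{dagger} handles a general DAG in one top-down pass. By their Theorem~1, it controls the FDR under positive dependence, with Simes $p$-values on intersection DAGs, and, after reshaping, under arbitrary dependence. They distinguish two uses of such an algorithm.
\begin{itemize}
\item[(M1).] Sequential testing: a $p$-value is obtained only after the node's parents are rejected.
\item[(M2).] Offline testing: all $p$-values are known, and the DAG constrains the output.
\end{itemize}

We ask how far the thresholds of \DG{} can be raised, and give three answers.

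First, Theorem~\ref{thm:main} strengthens all four parts of their theorem by means of a polynomial-time algorithm, \SB{} (Share-Adjusted Budgets for REjections). Its first pass follows the protocol of \DG{} and always rejects a superset. Further rounds, still compatible with (M1), use discoveries in one branch to reopen others. An offline version serves (M2). There are inputs on which \DG{} rejects nothing and the first pass of \SB{} rejects everything.

Second, Theorem~\ref{thm:iff} replaces sufficient conditions by an exact criterion. It describes all monotone thresholds, proportional to the target level, whose step-up procedure is valid under positive dependence. Its necessity half is a converse to the super-uniformity lemma of \citet{br}.

Third, Theorem~\ref{thm:adm} shows that on a large class of forests the offline version cannot be improved at a fixed level, even by procedures well outside the step-up class. The closest earlier optimality result that we know is that of \citet{fixedseq}, for the constants on a line graph. We also show by example that Theorem~\ref{thm:adm} extends neither to all DAGs nor to all competitors.

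Work since \DG{} has mostly changed the assumptions or the inputs. \citet{glr} treat DAGs under independence, \citet{loper} smooth the $p$-values before testing, and \citet{focused} and \citet{bn} develop non-sequential filtering methods. The e-closure principle \citep{eclosure} has led to uniform improvements of the procedure of \citet{bh} under positive dependence \citep{goeman,anchor}, following a small one by \citet{mabh}. \citet{anchor} notes that his anchoring technique extends to \DG, but does not develop it. Anchoring spends the slack in an existing FDR bound. We shall see that it cannot reproduce our gains from the bound for \DG, and that it adds nothing to \SB{} in the setting of Theorem~\ref{thm:adm}.

Several ingredients are borrowed. Charging a false discovery for the errors below it is the idea of \citet{lynchguo} and \citet{dagger}; on trees, our threshold inverts a ratio that already occurs as an intermediate bound in the proof for \DG. The flow coefficients $q(a,c)$ below appear in \citet{glr}. Self-consistency is due to \citet{br}, and turning earlier acceptances into rejections is the device of \citet{onlinebh}. The sufficiency half of Theorem~\ref{thm:iff} can be read as an instance of e-closure, with e-values like those of \citet{goeman}.

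\section{Problem setup and terminology}

Let $\cH$ be the set of $N$ nodes, of which $L$ are leaves. We write $\Par(a)$ for the parents of $a$, and $\Sub(a)$ for $a$ together with its descendants. The depth $d(a)$ is the number of nodes on a longest path from a root to $a$, and $D$ is the largest depth. The sets $\cH_d$ and $\cH_{1:d}$ consist of the nodes of depth $d$ and of depth at most $d$. In a forest, every node has at most one parent.

\subsection{Procedures and error rates}

A set $S\subseteq\cH$ is \emph{feasible} if $\Par(a)\subseteq S$ for all $a\in S$. A procedure $R$ measurably maps the vector $P\in[0,1]^N$ of $p$-values to a feasible set. It is \emph{monotone} if $R(p)\supseteq R(p')$ whenever $p\le p'$ coordinatewise. Let $I\subseteq\cH$ be the unknown set of true nulls, and put
\[
\FDP_I(S)=\frac{|S\cap I|}{\max(|S|,1)} .
\]
The FDR of $R$ is $\E\,\FDP_I(R(P))$, and the target level is $\alpha\in(0,1)$.

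A null node is \emph{exposed} if it can be reached from a root along a path whose other nodes are all non-null. In particular, a null with no null ancestor is exposed. We denote the set of exposed nulls by $I^*$.

\subsection{Positive dependence}

The $p$-value $P_a$ is super-uniform if $\Pr(P_a\le u)\le u$ for all $u\geq0$. We call $a$ \emph{sound} if, in addition, $\Pr(P\in\mathcal D\mid P_a\le u)$ is nondecreasing in $u$, where defined, for every measurable nondecreasing set $\mathcal D$. The latter property holds if the law of $P$ given $P_a=u$ is stochastically nondecreasing in $u$, which is the condition of \citet{by}. We use two models.
\begin{itemize}
\item[(PD).] Every node of $I$ is sound.
\item[(PD$^*$).] Every node of $I^*$ is sound.
\end{itemize}
Model (PD) is the assumption of \citet{dagger}, and includes independence. Model (PD$^*$) is weaker. It allows, for example, a follow-up test on a tree that is calibrated only when the effects above it are real.

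\subsection{Reshaping and the Simes $p$-value}

A reshaping function has the form $\beta(r)=\int_{(0,r]}x\,d\tau(x)$ for a probability measure $\tau$ on $(0,\infty)$. The Simes combination of $Q_1,\dots,Q_n$ is $\min_k nQ_{(k)}/k$. The only property of an intersection DAG that we use is that every descendant of a null is null.

\section{A sharper algorithm for general DAGs}

Start a walk at a node $c$, and move repeatedly to a uniformly chosen parent until a root is reached. Let $q(a,c)$ be the probability that this walk visits $a$, so that $q(c,c)=1$. Define
\[
q_a(T)=\sum_{c\in T}q(a,c),\qquad \ell_a=q_a(\text{leaves}),\qquad m_a=q_a(\cH).
\]
For $c\ne a$, we have $q(a,c)=\sum_b q(b,c)/|\Par(b)|$, the sum being over the children $b$ of $a$. Hence $\ell_a$ and $m_a$ are the effective numbers of leaves and nodes used by \DG.

\subsection{Generalized step-up procedures}

A \emph{critical function} $t$ assigns a number $t_a(S)>0$ to each feasible $S$ and each $a\in S$, with $t_a(S)\le t_a(T)$ for $S\subseteq T$. A feasible set $S$ is \emph{self-consistent} if
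\[
P_a\le\alpha\,t_a(S)\qquad\text{for all }a\in S .
\]
A union of self-consistent sets is self-consistent. Every $A\subseteq\cH$ therefore has a largest self-consistent subset, which we denote by $\SU_t(A)$. It grows with $A$ and with $t$, and shrinks as $P$ increases. The \emph{step-up procedure} of $t$ rejects $\SU_t(\cH)$.

Call $t$ \emph{depth-local} if $t_a(S)$ depends only on $S\cap\cH_{1:d(a)}$. Truncating a self-consistent set at any depth then leaves it self-consistent. By induction on depth, $\SU_t(\cH)$ is therefore computed by the single pass $S_d=\SU_t(S_{d-1}\cup\cH_d)$, started from $S_0=\varnothing$. In this language, \DG{} is the step-up procedure of the depth-local function
\[
\tD_a(S)=\frac{\ell_a}{L}\,\frac{m_a+|S\cap\cH_{1:d(a)}|-1}{m_a}.
\]
Reshaped \DG{} applies a reshaping function to the numerator of the last fraction.

\subsection{The \SB{} algorithm}

Think of $q_a(T)/|T|$ as the share of a rejection set $T$ for which $a$ is responsible. We divide the budget $\ell_a/L$ of a node by the largest share that it could still acquire:
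\begin{equation}\label{eq:tstar}
t^*_a(S)=\frac{\ell_a}{L}\,\rho_a(S),\qquad
\rho_a(S)=\min_{T\supseteq S,\ T\text{ feasible}}\frac{|T|}{q_a(T)} .
\end{equation}
This is nondecreasing in $S$. Starting from $S_0=\varnothing$, \SB{} computes
\begin{align*}
S_d&=\SU_{t^*}(S_{d-1}\cup\cH_d), && d=1,\dots,D &&\text{(first pass)},\\
S_k&=\SU_{t^*}(\{a:\Par(a)\subseteq S_{k-1}\}), && k>D &&\text{(further rounds)}.
\end{align*}
These sets increase, and they stabilize by round $D+N$. A $p$-value is requested only after all of its node's parents have been rejected. No experiment is repeated and no rejection is withdrawn. \emph{Offline} \SB{} rejects $S_\off=\SU_{t^*}(\cH)$.

Given reshaping functions $\beta_a$, \emph{reshaped} \SB{} is defined in the same way from the possibly zero thresholds
\[
t^\beta_a(S)=\frac{\ell_a}{L}\,\frac{\beta_a(m_a\rho_a(S))}{m_a}.
\]

On a forest, $q_a(T)=|T\cap\Sub(a)|$. The minimum in \eqref{eq:tstar} is then attained at $T=S\cup\Sub(a)$, so that
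\begin{equation}\label{eq:forest}
t^*_a(S)=\theta_a\,|S\cup\Sub(a)|,\qquad \theta_a=\frac{\ell_a}{Lm_a}.
\end{equation}
On a general DAG, put $x=LP_a/(\alpha\ell_a)$. Then $P_a\le\alpha t_a^*(S)$ if and only if $\sum_{c\in T}\{x\,q(a,c)-1\}\le0$ for all feasible $T\supseteq S$. This is a maximum-weight closure problem, solved by one minimum cut \citep{picard}. To find $\SU_{t^*}(A)$, start from the largest feasible subset of $A$, and repeatedly delete a node that fails its test together with its descendants. No node of $\SU_{t^*}(A)$ is ever deleted, and $O(N^2)$ tests suffice.

\begin{theorem}\label{thm:main}
On every DAG and for every $P$, the set $S_d$ contains all rejections of \DG{} up to depth $d$, and $S_1\subseteq S_2\subseteq\dots\subseteq S_\off$. The same holds for the reshaped algorithms, with the same reshaping functions. The bounds
\begin{equation}\label{eq:guarantee}
\E\max_{d\le D}\FDP_I(S_d)\le\alpha,\qquad
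\E\,\FDP_I(S_k)\le\alpha\ \text{ for all }k,\qquad
\E\,\FDP_I(S_\off)\le\alpha
\end{equation}
hold in each of the following cases.
\begin{itemize}
\item[(a)] (All DAGs) For \SB, under (PD$^*$), and hence under (PD).
\item[(b)] (All DAGs) For reshaped \SB, under arbitrary dependence, if the exposed null $p$-values are super-uniform. Here the maximum of $\FDP_I$ over all self-consistent sets also has mean at most $\alpha$.
\item[(c)] (Intersection DAGs) For \SB, if the vector of leaf $p$-values satisfies (PD), and every other $p$-value is the Simes combination of the node's children or of its descendant leaves.
\item[(d)] (Intersection DAGs) For reshaped \SB, if the null leaf $p$-values are super-uniform and the other $p$-values come from any valid global null tests.
\end{itemize}
\end{theorem}

The first bound in \eqref{eq:guarantee} allows the first pass to be stopped at a data-dependent depth. All proofs are in the appendices.

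\citet{dagger} ask about constraints in which ``all parents'' is replaced by ``any parent'', or by another Boolean rule. Our argument covers the monotone rules.

\begin{proposition}\label{prop:gates}
Replace the feasible sets by any union-closed family that contains $\varnothing$, and in which every non-root member of a set has a parent in that set. Let $\sigma_a(S)$ be the probability that the walk from $a$ stays in $S$, and put
\[
t_a(S)=\frac{\ell_a}{L}\,\sigma_a(S)\,\frac{|S\cup\Sub(a)|}{|\Sub(a)|}.
\]
Under (PD$^*$), every monotone procedure whose output is self-consistent for $t$ has FDR at most $\alpha$. This includes the single pass $S_d=\SU_t(S_{d-1}\cup\cH_d)$.
\end{proposition}

\section{The size of the improvement}

\subsection{A layered DAG, in one pass}

Take $K\ge3$ layers of $K$ nodes, with all edges between consecutive layers. Then $N=K^2$, $L=K$ and $\ell_a=1$. Each root has $m_a=K$, so \DG{} tests it at level at most $\alpha(2K-1)/K^2<2\alpha/\sqrt N$. On the other hand, for $a\in\cH_d$ and $T\supseteq\cH_{1:d}$,
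\[
q_a(T)=1+\frac{|T|-dK}{K}\le\frac{|T|}{K},
\]
and hence $t^*_a(\cH_{1:d})\ge1$. If all $p$-values lie in $[2\alpha/\sqrt N,\alpha]$, then \DG{} rejects nothing, whereas the first pass of \SB{} rejects all $N$ nodes. The FDR bound of \citet{dagger} has no slack under the global null, so anchoring that bound also rejects nothing here.

\subsection{A binary tree, with further rounds}

Take a complete binary tree with $L=4^j$ leaves, where $j\ge2$. At depth $d=j+1$ we have $\ell_a=\sqrt L$ and $m_a=|\cH_{1:d}|=2\sqrt L-1$. Whatever the data, \DG{} tests this layer at a level below $2\alpha/\sqrt L$.

Suppose that the root and its left subtree have $p$-values at most $\alpha/L$, and that the $L-1$ nodes of the right subtree have $p$-value $\alpha/2$. Then \DG{} rejects fewer than $\sqrt L$ nodes on the right. The first pass of \SB{} rejects at least $L$ nodes. From then on, \eqref{eq:forest} gives $t_a^*(S)>|S|/(2L)\ge1/2$, so the further rounds reject the entire right subtree.

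\section{Optimality}

\subsection{An exact criterion on every DAG}

Fix a critical function $t$, a null set $I$, and a set $J$ with $I^*\subseteq J\subseteq I$. Let $\Lambda(t,I,J)$ be the least value of $\sum_{a\in J}\lambda_a$ over weights $\lambda_a\ge0$ such that
\begin{equation}\label{eq:cert}
\sum_{a\in S\cap J}\frac{\lambda_a}{t_a(S)}\ \ge\ \FDP_I(S)\qquad\text{for every feasible }S .
\end{equation}
This value is finite, because a feasible set that meets $I$ also meets $I^*$.

\begin{theorem}\label{thm:iff}
Let $W(\alpha)$ be the supremum of the FDR of the step-up procedure of $t$, over all laws of $P$ for which the nodes of $J$ are sound. Then
\[
\sup_{0<\alpha<1}\frac{W(\alpha)}{\alpha}=\lim_{\alpha\downarrow0}\frac{W(\alpha)}{\alpha}=\Lambda(t,I,J).
\]
In particular, the procedure controls the FDR at every level under (PD) if and only if $\Lambda(t,I,I)\le1$ for all $I$. Under (PD$^*$), the criterion is $\Lambda(t,I,I^*)\le1$ for all $I$.
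\end{theorem}

Under arbitrary dependence, least favourable laws can be read off from an optimization problem \citep{guorao}. The difficulty here is to realize a solution of the dual linear program by a positively dependent law. We do so by taking coordinatewise minima over a Poisson process, a construction familiar from extreme value theory \citep{balkema}.

Call $t$ \emph{valid} in a model if it meets the corresponding criterion.

\begin{corollary}\label{cor:max}
\begin{itemize}
\item[(a)] On every DAG and in either model, there is a valid $t\ge t^*$ that no other valid critical function dominates. It can be found by solving finitely many linear programs.
\item[(b)] On a forest whose leaves all have the same depth, $\tD$ is the only depth-local $t\ge\tD$ that is valid under (PD$^*$).
\end{itemize}
\end{corollary}

On forests, the first pass of \SB{} coincides with \DG. Part (b) explains why our gain there comes from the further rounds.

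\subsection{Admissibility on forests}

Call a procedure \emph{self-supporting} if replacing the unrejected $p$-values by $1$ never removes a rejection. All versions of \SB{} have this property, as do the usual step-up and step-down procedures with arbitrary nondecreasing thresholds.

\begin{theorem}\label{thm:adm}
Let the DAG be a forest without isolated nodes, and fix $\alpha<L/N$. Work in model (PD$^*$), or, if $\ell_a/m_a$ increases strictly along every edge, in model (PD).
\begin{itemize}
\item[(a)] For every feasible set $B$ that contains no leaf, there is a law in the model with null set $\cH\setminus B$ under which offline \SB{} has FDR exactly $\alpha$.
\item[(b)] Let $R$ be a monotone, self-supporting procedure with FDR at most $\alpha$ throughout the model. If $R(p)\supseteq S_\off(p)$ for all $p$, then $R(p)=S_\off(p)$ for all $p\in(0,1]^N$.
\end{itemize}
\end{theorem}

If every non-leaf has at least two children, then $N<2L$, and every $\alpha\le1/2$ is covered. The condition on $\ell_a/m_a$ holds for all forests of depth two. It also holds whenever nodes of equal depth have equally many children, since $k\ell/(1+km)<\ell/m$.

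Part (a) rules out anchoring as well, whether or not the result is self-supporting. Let $B$ consist of the non-leaves of $S_\off$, and put $I=\cH\setminus B$. By (a), there is no slack for this null set, so its anchored e-value is $\FDP_I(S_\off)/\alpha$. Every proper superset of $S_\off$ has a larger value of $\FDP_I$, and so is not certified.

One might hope to extend part (b) to all DAGs, or to all monotone competitors. Appendix~\ref{app:limits} disproves both extensions. Isolated nodes must also be excluded: without edges \SB{} is the Benjamini--Hochberg procedure, which \citet{mabh} improve.

\section{Summary}

\SB{} dominates \DG{} on every DAG, in every dependence setting for which \DG{} was proved valid. Under positive dependence we have characterized all valid critical functions, and have shown that the closed form \eqref{eq:forest} is unimprovable on a large class of forests.

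Two computational gaps remain. On general DAGs, \SB{} needs minimum cuts and is slower than \DG. Moreover, we do not claim that $t^*$ is maximal on every DAG, and the construction in Corollary~\ref{cor:max}(a) may take exponential time. We do not know whether a maximal critical function above $\tD$ can always be evaluated in polynomial time. Finally, our optimality statements concern positive dependence only; under independence, larger thresholds are available \citep{lynchguo}.

\begin{thebibliography}{99}
\small
\bibitem[Balkema and Resnick(1977)]{balkema} Balkema, A.~A. and Resnick, S.~I. (1977). Max-infinite divisibility. \emph{J. Appl. Probab.} \textbf{14}, 309--319.
\bibitem[Benjamini and Hochberg(1995)]{bh} Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate: a practical and powerful approach to multiple testing. \emph{J. R. Statist. Soc. B} \textbf{57}, 289--300.
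\bibitem[Benjamini and Yekutieli(2001)]{by} Benjamini, Y. and Yekutieli, D. (2001). The control of the false discovery rate in multiple testing under dependency. \emph{Ann. Statist.} \textbf{29}, 1165--1188.
\bibitem[Blanchard and Roquain(2008)]{br} Blanchard, G. and Roquain, E. (2008). Two simple sufficient conditions for FDR control. \emph{Electron. J. Statist.} \textbf{2}, 963--992.
\bibitem[Bogomolov and Nandi(2025)]{bn} Bogomolov, M. and Nandi, S. (2025). Leveraging the group structure of hypotheses for more powerful multiple testing with FDR control for the filtered rejection set. arXiv:2509.15444.
\bibitem[Fischer et~al.(2024)]{onlinebh} Fischer, L., Xu, Z. and Ramdas, A. (2024). An online generalization of the (e-)Benjamini--Hochberg procedure. arXiv:2407.20683.
\bibitem[Goeman(2026)]{goeman} Goeman, J. (2026). A uniform improvement of the Benjamini--Hochberg procedure via e-closure. arXiv:2606.01854.
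\bibitem[Guo et~al.(2018)]{glr} Guo, W., Lynch, G. and Romano, J.~P. (2018). A new approach for large scale multiple testing with application to FDR control for graphically structured hypotheses. arXiv:1812.00258.
\bibitem[Guo and Rao(2008)]{guorao} Guo, W. and Rao, M.~B. (2008). On control of the false discovery rate under no assumption of dependency. \emph{J. Statist. Plann. Inference} \textbf{138}, 3176--3188.
\bibitem[Katsevich et~al.(2023)]{focused} Katsevich, E., Sabatti, C. and Bogomolov, M. (2023). Filtering the rejection set while preserving false discovery rate control. \emph{J. Amer. Statist. Assoc.} \textbf{118}, 165--176.
\bibitem[Loper et~al.(2022)]{loper} Loper, J.~H., Lei, L., Fithian, W. and Tansey, W. (2022). Smoothed nested testing on directed acyclic graphs. \emph{Biometrika} \textbf{109}, 457--471.
\bibitem[Lynch(2014)]{lynch14} Lynch, G. (2014). \emph{The Control of the False Discovery Rate Under Structured Hypotheses}. Ph.D. thesis, New Jersey Institute of Technology.
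\bibitem[Lynch and Guo(2016)]{lynchguo} Lynch, G. and Guo, W. (2016). On procedures controlling the FDR for testing hierarchically ordered hypotheses. arXiv:1612.04467.
\bibitem[Lynch et~al.(2016)]{fixedseq} Lynch, G., Guo, W., Sarkar, S.~K. and Finner, H. (2016). The control of the false discovery rate in fixed sequence multiple testing. arXiv:1611.03146.
\bibitem[Marshall and Olkin(1967)]{mo} Marshall, A.~W. and Olkin, I. (1967). A multivariate exponential distribution. \emph{J. Amer. Statist. Assoc.} \textbf{62}, 30--44.
\bibitem[Picard(1976)]{picard} Picard, J.-C. (1976). Maximal closure of a graph and applications to combinatorial problems. \emph{Management Sci.} \textbf{22}, 1268--1272.
\bibitem[Ramdas(2026)]{anchor} Ramdas, A. (2026). Anchored multiple testing: a transparent use of e-closure to improve FDR procedures. arXiv:2610.11279.
\bibitem[Ramdas et~al.(2019)]{pfilter} Ramdas, A., Barber, R.~F., Wainwright, M.~J. and Jordan, M.~I. (2019). A unified treatment of multiple testing with prior knowledge using the p-filter. \emph{Ann. Statist.} \textbf{47}, 2790--2821.
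\bibitem[Ramdas et~al.(2017)]{dagger} Ramdas, A., Chen, J., Wainwright, M.~J. and Jordan, M.~I. (2017). DAGGER: a sequential algorithm for FDR control on DAGs. arXiv:1709.10250. Journal version: \emph{Biometrika} \textbf{106} (2019), 69--86.
\bibitem[Solari and Goeman(2017)]{mabh} Solari, A. and Goeman, J.~J. (2017). Minimally adaptive BH: a tiny but uniform improvement of the procedure of Benjamini and Hochberg. \emph{Biom. J.} \textbf{59}, 776--780.
\bibitem[Xu et~al.(2025)]{eclosure} Xu, Z., Solari, A., Fischer, L., de~Heide, R., Ramdas, A. and Goeman, J. (2025). Bringing closure to false discovery rate control: a general principle for multiple testing. arXiv:2509.02517.
\bibitem[Yekutieli(2008)]{yekutieli} Yekutieli, D. (2008). Hierarchical false discovery rate-controlling methodology. \emph{J. Amer. Statist. Assoc.} \textbf{103}, 309--316.
\end{thebibliography}

\appendix

\section{The proof of Theorem~\ref{thm:main} (FDR control for \SB)}

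We use one published result, from Lemma~3.2 of \citet{br}.

\begin{lemma}[Super-uniformity]\label{lem:su}
\begin{itemize}
\item[(a)] If $a$ is sound and $f>0$ is a coordinatewise nonincreasing function, then $\E[\One{P_a\le f(P)}/f(P)]\le1$.
\item[(b)] If $P_a$ is super-uniform, $Z>0$ is any random variable, $c>0$ is a constant and $\beta$ is a reshaping function, then $\E[\One{P_a\le c\beta(Z)}/Z]\le c$.
\end{itemize}
\end{lemma}

Let $R$ be a monotone procedure whose output is self-consistent for a critical function $t$. Put $f=\alpha t_a(R)$ when $a\in R$, and $f=\alpha\min_S t_a(S)$ otherwise. This function is nonincreasing in $P$, and $a\in R$ implies $P_a\le f$. Hence, for every sound $a$,
\begin{equation}\label{eq:one}
\E\left[\frac{\One{a\in R}}{t_a(R)}\right]\le\alpha ,
\end{equation}
where the ratio is read as zero if $a\notin R$.

For $a\in I$, let $\pi_a$ be the probability that the walk from $a$ meets no other null. Then $\pi_a>0$ exactly when $a\in I^*$. Put $\lambda_a=\pi_a\ell_a/L$.

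\begin{lemma}\label{lem:account}
We have $\sum_{a\in I^*}\lambda_a\le1$, and every nonempty feasible $T$ satisfies
\[
\FDP_I(T)\le\sum_{a\in T\cap I^*}\pi_a\,\frac{q_a(T)}{|T|}.
\]
\end{lemma}

\begin{proof}
By the Markov property, $q(a,c)\pi_a$ is the probability that $a$ is the last null visited by the walk from $c$. Thus $\sum_{a\in I^*}q(a,c)\pi_a\le1$, with equality when $c\in I$. Summing over the leaves $c$ proves the first claim. For the second, sum over $c\in T\cap I$, and note that $q(a,c)>0$ forces $a\in T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Domination.} Let $a\in S\subseteq T$. Since $q(a,\cdot)$ is at most one and vanishes outside $\Sub(a)$,
\[
\frac{|T|}{q_a(T)}=1+\frac{|T|-q_a(T)}{q_a(T)}
\ge1+\frac{|S\setminus\Sub(a)|}{m_a}
\ge\frac{m_a+|S\cap\cH_{1:d(a)}|-1}{m_a}.
\]
Hence $t^*\ge\tD$. The same holds after reshaping, because reshaping functions are nondecreasing. Induction on $d$ now gives the comparison with \DG. Each $S_{k-1}$ is a self-consistent subset of the set examined in round $k$, so $S_{k-1}\subseteq S_k\subseteq S_\off$. Induction also shows that each $S_k$ is monotone in $P$, as is $S_\off$.

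\emph{Part (a).} By \eqref{eq:tstar}, we have $\pi_aq_a(T)/|T|\le\lambda_a/t^*_a(S)$ whenever $a\in S\subseteq T$ and both sets are feasible. If $a\in S_d$ with $d\le D$, then $a\in S_{d(a)}\subseteq S_d$. Lemma~\ref{lem:account} therefore gives
\[
\max_{d\le D}\FDP_I(S_d)\le\sum_{a\in I^*}\lambda_a\frac{\One{a\in S_{d(a)}}}{t^*_a(S_{d(a)})},
\qquad
\FDP_I(R)\le\sum_{a\in I^*}\lambda_a\frac{\One{a\in R}}{t^*_a(R)},
\]
where $R$ is $S_k$ or $S_\off$. By \eqref{eq:one}, each right-hand side has mean at most $\alpha\sum_a\lambda_a\le\alpha$.

\emph{Parts (b) and (d).} Let $T$ maximize $\FDP_I$ among the sets that are self-consistent for $t^\beta$. Put $c_a=\alpha\ell_a/(Lm_a)$. Let $Z_a=m_a\rho_a(T)$ if $a\in T$, and $Z_a=1$ otherwise. By Lemma~\ref{lem:account},
\[
\FDP_I(T)\le\sum_{a\in I^*}\pi_am_a\frac{\One{P_a\le c_a\beta_a(Z_a)}}{Z_a}.
\]
By Lemma~\ref{lem:su}(b), the mean is at most $\sum_a\pi_am_ac_a\le\alpha$. This proves (b), and (d) is a special case.

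\emph{Part (c).} We iterate the Simes argument of \citet{pfilter}. All $p$-values are nondecreasing functions of the leaf vector $X$. Call such a function $Q$ \emph{safe} if $\E[\One{Q\le f}/f]\le1$ for every positive nonincreasing function $f$ of $X$. Null leaf $p$-values are safe by Lemma~\ref{lem:su}(a).

Suppose that $Q$ is the Simes combination of safe $Q_1,\dots,Q_n$. Given $f$, let $K$ be the largest $k$ with $Q_{(k)}\le kf/n$, or $1$ if there is none. Then $Kf/n$ is nonincreasing in $X$, and
\[
\frac{\One{Q\le f}}{f}\le\frac1n\sum_{i=1}^n\frac{\One{Q_i\le Kf/n}}{Kf/n}.
\]
Thus $Q$ is safe. Descendants of nulls are null, so by induction every null $p$-value is safe. This is all that \eqref{eq:one} requires, and the proof of (a) applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gates}]
The function $t$ is positive and nondecreasing. For a nonempty set $S$ in the family, let $A$ consist of the nodes of $S\cap I$ with no proper ancestor in $S\cap I$. For $a\in A$, a walk from $a$ that stays in $S$ meets no other null, so $\pi_a\ge\sigma_a(S)>0$. The sets $\Sub(a)$, $a\in A$, cover $S\cap I$. Hence
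\[
\FDP_I(S)\le\sum_{a\in A}\frac{|S\cap\Sub(a)|}{|S|}
\le\sum_{a\in A}\frac{|\Sub(a)|}{|S\cup\Sub(a)|}
\le\sum_{a\in S\cap I^*}\frac{\lambda_a}{t_a(S)} .
\]
Now apply \eqref{eq:one} and $\sum_a\lambda_a\le1$.
\end{proof}

\section{The proof of Theorem~\ref{thm:iff} (the exact criterion)}

Write $\Lambda=\Lambda(t,I,J)$. Applying \eqref{eq:cert} to the rejection set and using \eqref{eq:one} gives $W(\alpha)\le\alpha\Lambda$. It remains to prove that $\liminf_{\alpha\downarrow0}W(\alpha)/\alpha\ge\Lambda$.

By linear programming duality, there are numbers $\mu_S\ge0$, indexed by the feasible sets that meet $I$, such that
\begin{equation}\label{eq:dual}
\sum_S\mu_S\FDP_I(S)=\Lambda,\qquad
\sum_{S\ni a}\frac{\mu_S}{t_a(S)}\le1\quad\text{for all }a\in J .
\end{equation}

\paragraph{Step 1: the law.}
We define measures on $[0,\infty]^{\cH}$. Let $\nu_S$ be $\alpha\mu_S$ times the law of a vector $x$ with independent coordinates, where
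\[
x_a\sim\mathrm{Unif}[0,\alpha t_a(S)]\ \ (a\in S\cap J),\qquad
x_a=0\ \ (a\in S\setminus J),\qquad
x_a=\infty\ \ (a\notin S).
\]
For $a\in J$, the $a$-th marginal of $\sum_S\nu_S$ has density
\[
h_a(u)=\sum_{S\ni a}\frac{\mu_S}{t_a(S)}\One{u\le\alpha t_a(S)}\le1
\]
on $[0,\infty)$. Let $\eta_a$ be the measure under which $x_a$ has density $1-h_a$ on $[0,\infty)$ and all other coordinates equal $\infty$. The $a$-th marginal of $\nu=\sum_S\nu_S+\sum_{b\in J}\eta_b$ is then Lebesgue measure on $[0,\infty)$.

Superpose independent Poisson processes with intensities $\nu_S$ and $\eta_b$. Let $X$ be the coordinatewise minimum of all their points, an empty minimum being $\infty$, and put $P_a=1-e^{-X_a}$. For $a\in J$, the variable $X_a$ is standard exponential, so $P_a$ is uniform.

\paragraph{Step 2: positive dependence.}
Fix $a\in J$. The points with $x_a<\infty$ form a unit-rate Poisson process in the coordinate $x_a$, independently marked by their other coordinates. The points with $x_a=\infty$ are independent of them. Given $X_a=u$, the vector $X$ is therefore distributed as $\min(Y^u,Z^u)$ with $Y^u$ and $Z^u$ independent. Here $Y^u$ is the marked point at $u$, and $Z^u$ is the minimum over a Poisson process whose intensity is $\nu$ restricted to $\{x_a>u\}$.

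We couple these variables for all $u$. To obtain $Z^u$, take one process of intensity $\nu$ and delete its points with $x_a\le u$. To obtain $Y^u$, choose a label $S\ni a$ with probability $\mu_S/t_a(S)$, and no label with the remaining probability; this is possible by \eqref{eq:dual}. If a label $S$ is chosen, draw $y$ from the normalized measure $\nu_S$. Set $Y^u_a=u$, and for $b\ne a$ set
\[
Y^u_b=\begin{cases}y_b&\text{if a label $S$ was chosen and }u\le\alpha t_a(S),\\ \infty&\text{otherwise.}\end{cases}
\]
The second case has probability $1-h_a(u)$, so this is the correct mark distribution. Both $Y^u$ and $Z^u$ are nondecreasing in $u$. The law of $P$ given $P_a$ is thus stochastically nondecreasing in $P_a$, and $a$ is sound.

\paragraph{Step 3: the FDR.}
Let $M$ be the largest value of $t$, and take $\alpha$ so small that $1-e^{-2\alpha M}>\alpha M$. Let $G_S$ be the event that the $\nu_S$-process has exactly one point, the $\nu_T$-processes with $T\ne S$ have none, and no $\eta_b$-process has a point with $x_b\le2\alpha M$. These events are disjoint, and
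\[
\Pr(G_S)\ge\alpha\mu_Se^{-C\alpha},\qquad C=\sum_T\mu_T+2MN .
\]
On $G_S$, we have $P_a\le X_a\le\alpha t_a(S)$ for $a\in S$, and $P_a>\alpha M$ for $a\notin S$. The step-up procedure then rejects exactly $S$. By \eqref{eq:dual}, $W(\alpha)\ge\alpha\Lambda e^{-C\alpha}$, and $C$ does not depend on $\alpha$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:max}]
(a) Start from $t^*$, which is valid by Theorem~\ref{thm:main}. Visit the pairs $(a,S)$ in order of decreasing $|S|$. Raise $t_a(S)$ to the largest value that preserves validity and does not exceed $t_a(T)$ for any $T\supsetneq S$.

This value is computed as follows. For each $I$ with $a\in J$, consider the nonempty polytope of weights with sum at most one that satisfy \eqref{eq:cert} for all sets other than $S$. Put
\[
g(\lambda)=\FDP_I(S)-\sum_{b\in S\cap J,\ b\ne a}\lambda_b/t_b(S).
\]
If $g\le0$ somewhere on the polytope, then $I$ imposes no restriction. Otherwise it imposes $t_a(S)\le\max_\lambda\lambda_a/g(\lambda)$, a linear-fractional program, which reduces to a linear program. The choice $I=\{a\}$ gives $t_a(S)\le|S|$, so the value is finite.

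Suppose that a different valid $t'$ dominates the result, and take the first pair $(a,S)$ at which the two differ. Condition \eqref{eq:cert} is preserved when thresholds decrease, and $t'_a(S)\le t'_a(T)=t_a(T)$ for $T\supsetneq S$. So the larger value $t'_a(S)$ was available at that step, a contradiction.

(b) Let $a\in S\subseteq\cH_{1:d(a)}$ with $S$ feasible. Let $B$ be the set of non-leaves of $S\setminus\{a\}$, which is feasible, and put $I=\cH\setminus B$. The subtrees $\Sub(c)$, $c\in I^*$, partition $I$, so $\sum_{c\in I^*}\ell_c=L$. Take weights on $I^*$ with sum at most one that satisfy \eqref{eq:cert} for $t$.

For $c\in I^*$, apply \eqref{eq:cert} to the set $T$ formed by $\Sub(c)$ and the ancestors of $c$. This gives $\lambda_c\ge\tD_c(T)m_c/|T|=\ell_c/L$. Hence $\lambda_c=\ell_c/L$ for all $c\in I^*$.

Now take $T=S\cup\Sub(a)$. The nodes of $T\cap I^*$ are $a$ and the other leaves of $S$, and such leaves exist only if $d(a)=D$. Each of these nodes $c$ satisfies $\lambda_c/\tD_c(T)=m_c/|T|$, so \eqref{eq:cert} is an equality for $\tD$ at $T$. Since $t\ge\tD$, it follows that $t_a(T)=\tD_a(T)$. By depth-locality, $t_a(S)=\tD_a(S)$.
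\end{proof}

\section{The proof of Theorem~\ref{thm:adm} (admissibility on forests)}

\paragraph{A least favourable law.}
Let $B$ be feasible and contain no leaf. Put $I=\cH\setminus B$ and $A=I^*$. The subtrees $\Sub(c)$, $c\in A$, partition $I$, and $\sum_{c\in A}\ell_c=L$. Set $P_b=0$ for $b\in B$. Independently for each $c\in A$, let $P_c$ be uniform, and give all proper descendants of $c$ a common $p$-value $Q_c$. In model (PD$^*$), take $Q_c=0$; every exposed null is then sound.

In model (PD), choose $\kappa>1$ such that $\theta_v\ge\kappa\theta_u$ on every edge $u\to v$, and define $\kappa'$ by $1/\kappa+1/\kappa'=1$. Following \citet{mo}, take independent standard exponentials $X_c,X'_c$, and set
\[
Y_c=\min(\kappa X_c,\kappa'X'_c),\qquad P_c=1-e^{-X_c},\qquad Q_c=1-e^{-Y_c}.
\]
Then $Y_c$ is standard exponential, so $Q_c$ is uniform. Given $X_c=x$, the variable $Y_c$ is stochastically nondecreasing in $x$. Given $Y_c=y$, memorylessness shows that $X_c$ is $y/\kappa$ plus a variable whose law does not depend on $y$. The subtrees are independent, so every null is sound. Moreover $Q_c\le1-(1-P_c)^\kappa\le\kappa P_c$.

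In both models, therefore,
\begin{equation}\label{eq:follow}
P_v/\theta_v\le P_c/\theta_c\qquad\text{for all }c\in A,\ v\in\Sub(c).
\end{equation}

\paragraph{Part (a).}
For $F\subseteq A$, put $n(F)=|B|+\sum_{c\in F}m_c$. Let $\widehat F$ be the largest $F$ such that $P_c\le\alpha\theta_cn(F)$ for all $c\in F$. We claim that
\begin{equation}\label{eq:shape}
S_\off=B\cup\bigcup_{c\in\widehat F}\Sub(c).
\end{equation}
The right-hand side is self-consistent by \eqref{eq:forest} and \eqref{eq:follow}. Conversely, if $T$ is self-consistent, then each $c\in T\cap A$ satisfies
\[
P_c\le\alpha\theta_c|T\cup\Sub(c)|\le\alpha\theta_c\,n(T\cap A).
\]
Thus $T\cap A\subseteq\widehat F$, and \eqref{eq:shape} follows because $T$ is feasible.

Let $F_c$ be the value of $\widehat F$ when $P_c$ is replaced by zero. It contains $c$ and $\widehat F$, and is independent of $P_c$. By the definition of $\widehat F$, we have $c\in\widehat F$ if and only if $P_c\le\alpha\theta_cn(F_c)$, and in that case $\widehat F=F_c$. Since $\alpha\theta_cn(F_c)\le\alpha N/L<1$,
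\[
\E\,\FDP_I(S_\off)=\sum_{c\in A}m_c\,\E\left[\frac{\One{P_c\le\alpha\theta_cn(F_c)}}{n(F_c)}\right]
=\alpha\sum_{c\in A}m_c\theta_c=\alpha .
\]

\paragraph{Part (b).}
Suppose that $S=R(p)$ properly contains $S_\off(p)$ for some $p\in(0,1]^N$. Then $S$ is not self-consistent, so some $a\in S$ has $p_a>\alpha\theta_a|S\cup\Sub(a)|$.

Split $S\setminus\Sub(a)$ into its non-leaves $B$ and its leaves $A_1$. The set $B$ is feasible, and we use the law constructed above for it. Then $A_1\cup\{a\}\subseteq A$ and $n(A_1\cup\{a\})=|S\cup\Sub(a)|$. Under this law $R\supseteq S_\off\supseteq B$, so all additional rejections of $R$ are false. Hence $\FDP_I(R)\ge\FDP_I(S_\off)$ always.

Let $G$ be the event that
\begin{gather*}
\alpha\theta_a|S\cup\Sub(a)|<P_a\le p_a,\qquad Q_a\le\min_vp_v,\\
P_c\le p_c\ \text{ for }c\in A_1,\qquad P_c>\alpha N/L\ \text{ for }c\in A\setminus(A_1\cup\{a\}).
\end{gather*}
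It has positive probability; in model (PD), the condition on $Q_a$ holds whenever $X_a'$ is small enough.

Let $\bar p$ equal $p$ on $S$ and $1$ elsewhere. On $G$ we have $P\le\bar p$, so the two assumptions on $R$ give $R(P)\supseteq R(\bar p)\supseteq S\ni a$. On $G$ we also have $\widehat F\subseteq A_1\cup\{a\}$, and the lower bound on $P_a$ then gives $a\notin\widehat F$. Thus $R$ properly contains $S_\off$ on $G$.

If $B\ne\varnothing$, then on $G$
\[
\FDP_I(R)=1-\frac{|B|}{|R|}>1-\frac{|B|}{|S_\off|}=\FDP_I(S_\off).
\]
If $B=\varnothing$, then $A_1=\varnothing$, because there are no isolated nodes and a leaf in $A_1$ would have its parent in $B$. In that case $S_\off=\varnothing$ and $\FDP_I(R)=1$ on $G$. In both cases, part (a) gives $\E\,\FDP_I(R)>\alpha$, a contradiction. \qed

\section{Two limits to admissibility}\label{app:limits}

\subsection{A node with two parents}

Consider the DAG $a\to c\leftarrow b$, with $\alpha<1/3$. We show that the step-up procedure $R$ of \emph{every} valid $t\ge\tD$ is improved by a monotone, self-supporting procedure.

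Apply Theorem~\ref{thm:iff} with $I=\cH$. The sets $\{a\}$ and $\{b\}$ force $\lambda_a=\lambda_b=1/2$ and $t_a(\{a\})=t_b(\{b\})=1/2$. The set $\cH$ then forces $\min\{t_a(\cH),t_b(\cH)\}\le1$; say $t_a(\cH)\le1$. Let $R'$ add $a$ to $R$ whenever $P_b\le\alpha/2$ and $P_a\le3\alpha/2$. On that event $b\in R$. The procedure $R'$ is monotone, self-supporting and sometimes larger than $R$. We check its FDR in three cases.
\begin{itemize}
\item If $a$ is non-null, adding it cannot increase the FDP.
\item If $a$ and $b$ are null, then $\FDP_I(R')\le\One{R\ne\varnothing}$. This has mean at most $\alpha$, by the weights above and \eqref{eq:one}.
\item If $a$ is null and $b$ is not, put $f=3\alpha/2$ when $b\in R$, and $f=\alpha$ otherwise. Then $\FDP_I(R')\le\alpha\One{P_a\le f}/f$, and Lemma~\ref{lem:su}(a) applies.
\end{itemize}

\subsection{A competitor that is not self-supporting}

Consider three disjoint edges $a_i\to c_i$, with $\alpha<1/2$. Theorem~\ref{thm:adm} applies in both models, with $\theta_{a_i}=1/6$ and $\theta_{c_i}=1/3$. Let $R'$ add $a_1$ to $S_\off$ on the decreasing event
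\[
G=\{P_{a_1},P_{a_2}\le\alpha\ \text{ and }\ P_{c_2},P_{a_3},P_{c_3}\le\alpha/3\}.
\]
On the part of $G$ where $P_{a_1},P_{a_2}>5\alpha/6$ and $P_{c_1}>2\alpha$, we have $S_\off=\{a_3,c_3\}$. So $R'$ is a strict monotone improvement.

To bound its FDR we use Lemma~\ref{lem:account}. Adding the root $a_1$ does not increase the share of any other node. On $G$, the share of $a_1$ in $R'$ equals at most $1/3$. Indeed, if $c_1\in S_\off$ then $S_\off=\cH$, and otherwise $q_{a_1}(R')=1$ and $R'\supseteq\{a_1,a_3,c_3\}$.

Take the function $f\le\alpha$ used for $a_1$ and $S_\off$ in the proof of \eqref{eq:one}, and raise it to $\alpha$ on $G$. It remains nonincreasing, and the share of $a_1$ is everywhere at most $(\alpha/3)\One{P_{a_1}\le f}/f$. Every exposed null $v$ therefore has expected share at most $\alpha\ell_v/L$, and the FDR of $R'$ is at most $\alpha$.

\end{document}
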